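\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\KV}{K_0(\mathrm{Var}_k)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[Motivic zeta functions of conic bundles]{Pairs over Quaternion Orders and Motivic Zeta Functions of Conic Bundles}
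\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Kapranov's motivic zeta function of a conic bundle surface over any field of characteristic zero is rational. The result holds in the Grothendieck ring of varieties itself, with no localization, and it requires neither a section nor a rational point. The proof compares the symmetric powers of the surface with moduli spaces of pairs over a quaternion order. As a consequence, the Larsen--Lunts criterion holds over every such field for all surfaces which are not geometrically rational: the zeta function is rational if and only if the Kodaira dimension is negative.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Results}
The zeta function of a variety over a finite field counts effective zero-cycles, and its rationality says that their numbers satisfy a linear recurrence. Effective zero-cycles are parameterized by symmetric powers. So one may ask whether the recurrence has a geometric origin, that is, whether it can be obtained by cutting and pasting the symmetric powers themselves. This question makes sense over any field.

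In this paper, we study it for surfaces over a field $k$ of characteristic zero. Let $\KV$ be the Grothendieck ring of varieties and let $\LL=[\Aff^1]$. Following Kapranov \cite{Kap}, the \emph{motivic zeta function} of a quasi-projective variety $X$ is
$$
Z_X(t):=\sum_{n\geq 0}[\Sym^nX]\,t^n\in\KV[[t]].
$$
We call a series $f(t)$ \emph{rational} if $h(t)f(t)$ is a polynomial for some polynomial $h(t)\in\KV[t]$ with $h(0)=1$. This property implies each of the notions of rationality considered in \cite{LL2}, and it is preserved by every motivic measure. By a \emph{surface} we mean a smooth, projective and geometrically irreducible one.

Kapranov proved that $Z_X(t)$ is rational for a smooth projective curve with a line bundle of degree one. Litt \cite{Litt} removed this hypothesis for geometrically connected curves. Larsen and Lunts found that rationality can fail in dimension two \cite{LL1}, and later they settled the case of complex surfaces.

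\begin{prop}[{\cite[Theorem 1.1]{LL2}}]\label{propLL}
A complex surface has a rational motivic zeta function if and only if its Kodaira dimension is $-\infty$.
\end{prop}

The irrationality statement passes to other fields by base change. The rationality statement does not. It rests on the fact that a complex surface of negative Kodaira dimension is birational to a product $B\times\PP^1$. Over a general field, such a surface is birational to a del Pezzo surface or to a conic bundle over a curve, and the conic bundle usually has no section. For geometrically rational surfaces, Porzio \cite{Por} proved that $Z_S(t)$ becomes rational modulo $\LL$. That quotient of the Grothendieck ring retains only the stable birational types of the symmetric powers. We are led to the following.

\bigskip
\noindent\textbf{Problem:} Decide whether $Z_S(t)$ is rational over $\KV$ when $S$ is a conic bundle, and extend Proposition \ref{propLL} to fields which are not algebraically closed.
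\bigskip

We solve the first part completely. This solves the second part for all surfaces except those birational to certain del Pezzo surfaces of Picard number one.

\begin{theo}[Theorem \ref{thmsurf} and Corollary \ref{corLL}]\label{thmintro}
Let $S$ be a surface over a field of characteristic zero.
\begin{enumerate}
\item If $S$ is birational to a conic bundle over a curve of any genus, then $Z_S(t)$ is rational.
\item If $S$ is not geometrically rational, then $Z_S(t)$ is rational if and only if $S$ has Kodaira dimension $-\infty$.
\end{enumerate}
\end{theo}

Part (1) also covers many geometrically rational surfaces: all quadrics, all Ch\^atelet surfaces, cubic surfaces containing a line, and quartic del Pezzo surfaces with a rational point (\S5).

To prove part (1), we restrict the conic bundle to a smooth family of conics $C\to U$ over an affine curve. This family is given by a sheaf of quaternion algebras, which we extend to an order $\cA$ on the completion of $U$. We consider pairs $(s,F)$ of an $\cA$-module $F$ of rank four and a section $s$ which generates $F$ at the points outside $U$. Let $Q(t)$ be the generating series of their moduli spaces. It is a motivic version of Hey's zeta function of an order \cite{Hey}. We prove the formula
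\begin{equation}\label{eqmain}
Z_C(t)=\frac{Q(t)}{Q(\LL t^2)}\,Z_U(\LL t^2)\,Z_U(\LL^2t^2).
\end{equation}
When $C=U\times\PP^1$, the series $Q(t)$ and $Z_C(t)$ are equal, by the computation of the motive of the Quot scheme in \cite{Bif,BFP}. In general they differ, and \eqref{eqmain} measures the difference.

The advantage of $Q(t)$ is that one can forget the section. On the locus where $F$ is semistable, this gives an affine bundle over a space which depends periodically on the degree. The remaining locus is described by products of spaces of pairs of lower rank and generalized Jacobians. This way of analyzing pairs comes from the work of Thaddeus \cite{Thad} and of Bertram, Daskalopoulos and Wentworth \cite{BDW}. As in the theory of generalized Jacobians \cite{Serre}, we remember the section along a divisor at infinity. This removes the automorphisms and the Brauer obstructions, so that we never have to divide in $\KV$.

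\subsection{Outline of the Paper}
In \S2, we recall Euler products and some basic properties of zeta functions. In \S3, we prove that $Q(t)$ is rational, with an explicit denominator. In \S4, we prove \eqref{eqmain}. In \S5, we deduce Theorem \ref{thmintro} and its corollaries.

\subsection{Further Works}
Our method needs a fibration in conics. It does not decide the rationality of $Z_S(t)$ for a del Pezzo surface of Picard number one which is not birational to a conic bundle. Among surfaces with a rational point, this leaves only del Pezzo surfaces of degree at most three (Corollary \ref{corpoint}).

\section{Preliminaries}
In this section, we collect the facts on the Grothendieck ring which will be used later. Varieties are reduced but possibly reducible.

\subsection{Euler Products}
We write $X\approx Y$ if $X$ and $Y$ are \emph{piecewise isomorphic}, that is, if they have finite decompositions into locally closed pieces which are isomorphic in pairs. We use two standard facts, also for varieties over a base.
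\begin{itemize}
\item Since $k$ has characteristic zero, a bijection $X(\bar k)\to Y(\bar k)$ whose graph is constructible and defined over $k$ gives $X\approx Y$.
\item If $Y\to X$ is an \emph{affine bundle} of rank $r$, by which we mean a torsor under a vector bundle of rank $r$, then $Y\approx X\times\Aff^r$.
\end{itemize}
A quasi-separated algebraic space of finite type has a finite stratification by schemes. So it has a class in $\KV$, and the second fact applies to it.

The following construction is the effective case of the motivic Euler product of Bilu \cite{Bilu}, which extends the power structure of \cite{GLM}. Let $U$ be a quasi-projective variety. Let $K^+(U)$ be the semiring of varieties over $U$ up to piecewise isomorphism over $U$.

\begin{defi}
Let $f=1+\sum_{i\geq1}[A_i]t^i\in K^+(U)[[t]]$, where the $A_i$ are chosen quasi-projective. Give the points of $A_i$ the weight $i$. Let $\Conf_n(f)$ be the variety of finite subsets of $\coprod_iA_i$ which have total weight $n$ and map injectively to $U$. The \emph{Euler product} of $f$ is
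$$
E_U(f):=\sum_{n\geq0}[\Conf_n(f)]\,t^n\in\KV[[t]].
$$
\end{defi}

The variety $\Conf_n(f)$ is a finite disjoint union of quotients of open subsets of products $\prod_iA_i^{n_i}$ by free actions of products of symmetric groups. Piecewise isomorphisms of the $A_i$ over $U$ induce constructible bijections of these varieties. Hence $E_U(f)$ is well defined.

\begin{lemm}\label{lemeuler}
The Euler product has the following properties.
\begin{enumerate}
\item $E_U(ff')=E_U(f)\,E_U(f')$.
\item For $j\geq1$, it commutes with the substitution $t\mapsto\LL t^j$.
\item If $X$ is quasi-projective over $U$, then $E_U\bigl(\sum_i[\Sym^i(X/U)]t^i\bigr)=Z_X(t)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $A_0=U$. A geometric point of $\coprod_n\Conf_n(f)$ assigns to each $x\in U(\bar k)$ a point of $\coprod_{i\geq0}A_i$ over $x$, of weight zero for almost all $x$. Such an assignment for $ff'$ is the same as one for $f$ together with one for $f'$. This proves (1).

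In (2), we replace $A_i$ by $A_i\times\Aff^i$ and give it the weight $ij$. By descent along the free quotients above, $\Conf_n(f)$ is replaced by a vector bundle of rank $n$ over it, of weight $nj$.

For (3), we decompose a zero-cycle on $X$ into its parts in the fibers over $U$. The bijections used in (1) and (3) are constructible and defined over $k$.
\end{proof}

\subsection{Zeta Functions}
If $Y\subset X$ is closed, then $Z_X=Z_Y\cdot Z_{X\setminus Y}$. Note also that the rational series with constant term $1$ form a group under multiplication. The next lemma is well known. Part (1) is due to Totaro \cite[Lemma 4.4]{Got}.

\begin{lemm}\label{lembir}
\begin{enumerate}
\item $Z_{X\times\Aff^1}(t)=Z_X(\LL t)$.
\item If $T$ is a finite variety, then $Z_T(t)$ and $Z_{T\times\Aff^1}(t)$ are rational.
\item If two surfaces are birational over $k$ and one has a rational zeta function, then so does the other.
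\end{enumerate}
\end{lemm}
\begin{proof}
Since $\Sym^i\Aff^1=\Aff^i$, part (1) follows from Lemma \ref{lemeuler} with $U=X$.

For (2), let $G$ be the Galois group of a finite extension which splits $T$. Then $Z_T(t)$ is the image of the analogous series over the Burnside ring of $G$. That ring embeds in a product of copies of $\ZZ$ by counting the fixed points of the subgroups $H\subset G$. For a given $H$, the series becomes $\prod_O(1-t^{|O|})^{-1}$, where $O$ runs over the $H$-orbits in $T(\bar k)$. So $1/Z_T(t)$ is a polynomial. The second assertion follows from (1).

A birational map of surfaces is a composition of blow-ups of closed points and their inverses. Blowing up a closed point $T$ multiplies the zeta function by $Z_{T\times\Aff^1}(t)$. This proves (3).
\end{proof}

\section{Moduli Spaces of Pairs over a Quaternion Order}
In this section, we define the series $Q(t)$ and prove that it is rational.

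Let $B$ be a smooth projective geometrically connected curve of genus $g$, and let $U\subsetneq B$ be a nonempty open subset. Let $C\to U$ be a smooth proper family of conics. It is the Severi--Brauer scheme of an Azumaya algebra of rank four on $U$. We extend this algebra to a sheaf of $\cO_B$-algebras $\cA$ which is locally free of rank four. Any such extension will do.

Locally on $U$ in the \'etale topology, we have $\cA=V\otimes V^\vee$ and $C=\PP(V)$ for a vector bundle $V$ of rank two. There every left $\cA$-module has the form $V\otimes W$ for an $\cO$-module $W$. We refer to this as Morita equivalence.

Choose $\gamma\geq0$ such that the vector bundle $\cA$ is a quotient of a direct sum of line bundles of degree $-\gamma$. Choose an effective divisor $D$ with support $B\setminus U$ and of degree greater than $3\gamma$. We put
$$
e:=\deg D,\qquad \delta:=\deg\cA,\qquad \kappa:=e+g-1,
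$$
and we fix a trivialization of $\cO_B(D)|_D$. Ranks, degrees and slopes always refer to the underlying $\cO_B$-modules.

\begin{defi}
Let $r=1$ or $2$. A \emph{module of type $r$} is a left $\cA$-module $F$ which is a vector bundle of rank $2r$. A \emph{pair of type $r$} consists of such a module and a section $s\in H^0(F)$ which generates $F$ over $\cA$ at every point of $D$.
\end{defi}

For a pair $(s,F)$, the map $\cA\to F$ given by $s$ is surjective near $D$. Its dual presents $F^\vee$ as a right submodule of $\cA^\vee$ whose quotient is locally free near $D$, and every such submodule of rank $2r$ comes from a unique pair. Thus the pairs of type $r$ with $\deg F=d$ are parameterized by a locally closed subvariety $\bP^r_d$ of a Quot scheme of $\cA^\vee$. It is empty for $d\ll0$.

If $r=2$, the map $\cA\to F$ is injective. Its cokernel is supported on $U$ and has even length by Morita equivalence. We define
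$$
\bQ_n:=\bP^2_{\delta+2n},\qquad Q(t):=\sum_{n\geq0}[\bQ_n]\,t^n.
$$
The space $\bQ_0$ is a point, so $Q(0)=1$.

\begin{theo}\label{thmQ}
The series $(1-\LL^et^e)(1-\LL^{4e}t^{2e})\,Q(t)$ is a polynomial.
\end{theo}

We divide $\bQ_n$ into two parts and treat them in turn.

\subsection{The Semistable Locus}
A module $F$ over an algebraically closed extension of $k$ is \emph{semistable} if every nonzero $\cA$-submodule has slope at most $\mu(F)$. This is an open condition in families, by the usual argument with relative Quot schemes. Submodules have even rank, so every module of type $1$ is semistable. Let $\bP^{r,ss}_d\subset\bP^r_d$ and $\bQ^{ss}_n\subset\bQ_n$ be the loci where $F$ is semistable.

We first bound the instability of the underlying vector bundle. The argument is that of \cite[\S3]{Sim}.

\begin{lemm}\label{lemslope}
If $F$ is a semistable module, then $\mu_{\max}(F)-\mu_{\min}(F)\leq3\gamma$. In particular, $\Hom_{\cO}(F,F(-D))=0$.
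\end{lemm}
\begin{proof}
Let $F_i$ be a proper nonzero term of the Harder--Narasimhan filtration of the vector bundle $F$. Suppose that $\mu_{\min}(F_i)-\gamma>\mu_{\max}(F/F_i)$. By the choice of $\gamma$, the multiplication map $\cA\otimes F_i\to F/F_i$ is zero. Then $F_i$ is a submodule of slope greater than $\mu(F)$, which is impossible. So consecutive slopes of the filtration differ by at most $\gamma$, and there are at most four of them. The last assertion follows from $e>3\gamma$.
\end{proof}

\begin{prop}\label{propss}
For $r=1,2$ and $d\gg0$, we have $[\bP^{r,ss}_{d+2re}]=\LL^{2re}\,[\bP^{r,ss}_d]$.
\end{prop}
\begin{proof}
Let $\bM^r_d$ be the stack of semistable modules $F$ of type $r$ and degree $d$, together with a section $s_D$ of $F|_D$ which generates $F|_D$ over $\cA$. By Lemma \ref{lemslope}, the underlying vector bundles form a bounded family. The module structures and the sections $s_D$ on a family of vector bundles are parameterized by a scheme of finite type over the base. So $\bM^r_d$ is an algebraic stack of finite type with affine diagonal.

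An automorphism of $(s_D,F)$ is the identity on $F|_D$. It therefore differs from the identity by a map $F\to F(-D)$, which vanishes by Lemma \ref{lemslope}. Hence $\bM^r_d$ is an algebraic space.

Consider the forgetful morphism
$$
\bP^{r,ss}_d\longrightarrow\bM^r_d,\qquad (s,F)\longmapsto(s|_D,F).
$$
For $d\gg0$, Lemma \ref{lemslope} gives $H^1(F(-D))=0$ at every point of $\bM^r_d$. The sections which extend $s_D$ then form a torsor under $H^0(F(-D))$, and each of them defines a pair. So the morphism is an affine bundle of rank $d-2r\kappa$ over the underlying reduced space, and
\begin{equation}\label{eqss}
[\bP^{r,ss}_d]=\LL^{d-2r\kappa}\,[\bM^r_d].
\end{equation}
Finally, tensoring with $\cO_B(D)$, with its fixed trivialization on $D$, gives an isomorphism $\bM^r_d\simeq\bM^r_{d+2re}$.
\end{proof}

We also need the commutative analogue. Let $\bJ_b$ be the moduli space of line bundles of degree $b$ on $B$ with a trivialization on $D$. It is a torsor under the generalized Jacobian of modulus $D$.

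\begin{lemm}\label{lemjac}
\begin{enumerate}
\item If $b>e+2g-2$, then $[\Sym^bU]=\LL^{b-\kappa}[\bJ_b]$.
\item Let $T$ be a variety such that $B\times T$ carries a line bundle of degree $j$ on the fibers over $T$. Then $[T][\bJ_{b+j}]=[T][\bJ_b]$ for all $b$.
\item We have $\bJ_{b+e}\simeq\bJ_b$, and $(1-\LL^et^e)Z_U(t)$ is a polynomial.
\end{enumerate}
\end{lemm}
\begin{proof}
An effective divisor on $U$ is the same as a line bundle on $B$ with a section which does not vanish at any point of $D$. As in the previous proof, the map $\Sym^bU\to\bJ_b$ is an affine bundle of rank $b-\kappa$ in the stated range. This proves (1).

Since $D\times T$ is finite over $T$, a line bundle on $D\times T$ is trivial locally on $T$ in the Zariski topology. After stratifying $T$, we may therefore trivialize the given line bundle on $D\times T$. Tensoring with it proves (2).

The isomorphism in (3) is given by $\cO_B(D)$, and the last assertion follows from (1).
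\end{proof}

\subsection{The Unstable Locus}
Let $\bQ^{us}_n:=\bQ_n\setminus\bQ^{ss}_n$. Its class can be expressed by pairs of type $1$.

\begin{prop}\label{propus}
For $n\gg0$, we have
$$
[\bQ^{us}_n]=\LL^{n-\kappa}\sum_{\substack{d+i=n\\ i>-\delta/2}}[\bP^1_d]\,[\bJ_i].
$$
\end{prop}
\begin{proof}
Let $\Sigma_m$ be the variety of quotients $\cA\twoheadrightarrow M$ such that $M$ is a module of type $1$ and degree $m$. It is locally closed in a Quot scheme, and it is empty for $m<-2\gamma$.

Let $(s,F)$ be a pair of type $1$, and let $M$ be the image of $\cA\to F$. Then $F/M$ is a torsion module supported on $U$. Under Morita equivalence, $M\subset F$ corresponds to an inclusion of line bundles. So $F=M(Y)$ for a unique effective divisor $Y$ on $U$. Conversely, any $M$ and $Y$ give a pair. Hence
\begin{equation}\label{eqtype1}
[\bP^1_d]=\sum_{m+2a=d}[\Sigma_m]\,[\Sym^aU].
\end{equation}

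Now let $(s,F)$ be a geometric point of $\bQ^{us}_n$. We regard $\cA$ as a submodule of $F$. There is an exact sequence
\begin{equation}\label{eqHN}
0\longrightarrow F'\longrightarrow F\longrightarrow F''\longrightarrow0,\qquad \deg F'>\deg F'',
\end{equation}
where $F'$ and $F''$ are modules of type $1$. It is unique. Indeed, two distinct saturated submodules of rank two have zero intersection, so the sum of their degrees is at most $\deg F$.

Let $M$ be the image of $\cA$ in $F''$, and let $N:=\ker(\cA\to M)=\cA\cap F'$. As before,
$$
F''=M(Y),\qquad F'=N(Y')
$$
for unique effective divisors $Y$ and $Y'$ on $U$. Put $m=\deg M$, $a=\deg Y$ and $b=\deg Y'$. Then $\deg F''=m+2a$ and $\deg F'=\delta-m+2b$. So
\begin{equation}\label{eqrange}
a+b=n,\qquad i:=b-a-m>-\delta/2.
\end{equation}

Conversely, fix $(M,Y,Y')\in\Sigma_m\times\Sym^aU\times\Sym^bU$. We determine all $F$ which give these data. Inside the sheaf of rational sections of $\cA$, put $G:=\cA+N(Y')$. It is an extension of $M$ by $N(Y')$. The module $F$ must contain $G$, with $F/G\simeq M(Y)/M$. In particular $F\subset G(Y)$. A submodule $F$ with $G\subset F\subset G(Y)$ gives the data $(M,Y,Y')$ exactly when $F/G\subset G(Y)|_Y$ maps isomorphically onto $M(Y)|_Y$. Thus the possible $F$ correspond to the $\cA$-linear splittings of
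$$
0\longrightarrow N(Y+Y')|_Y\longrightarrow G(Y)|_Y\longrightarrow M(Y)|_Y\longrightarrow0.
$$
Since $\cA|_Y$ is Azumaya and $M(Y)|_Y$ is locally free over $\cO_Y$, the last term is a projective $\cA|_Y$-module. So splittings exist, and they form a torsor under the space of sections of $\mathcal{H}om_{\cA}(M,N(Y'))|_Y$. By Morita equivalence, this sheaf is a line bundle on $Y$, and the space has dimension $a$.

The same description holds in families over an affine base. We obtain an affine bundle $W_{m,a,b}$ of rank $a$ over $\Sigma_m\times\Sym^aU\times\Sym^bU$, with a morphism to $\bQ_n$. By the uniqueness of \eqref{eqHN}, the disjoint union of the $W_{m,a,b}$ over the finitely many triples satisfying \eqref{eqrange} and $m\geq-2\gamma$ maps bijectively onto $\bQ^{us}_n$. Therefore
\begin{equation}\label{equs}
[\bQ^{us}_n]=\sum_{m,a,b}\LL^a\,[\Sigma_m]\,[\Sym^aU]\,[\Sym^bU].
\end{equation}

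We have $2b=n+m+i>n-2\gamma-\delta/2$. So for $n\gg0$, the inequalities $b\geq0$ and $b>e+2g-2$ are automatic in \eqref{equs}. Moreover, $\det M\otimes\cO(Y)$ is a family of line bundles of degree $m+a$ parameterized by $\Sigma_m\times\Sym^aU$. By parts (1) and (2) of Lemma \ref{lemjac}, the term of \eqref{equs} indexed by $(m,a,b)$ equals
$$
\LL^{a+b-\kappa}\,[\Sigma_m]\,[\Sym^aU]\,[\bJ_b]=\LL^{n-\kappa}\,[\Sigma_m]\,[\Sym^aU]\,[\bJ_i].
$$
Since $(m+2a)+i=n$, the proposition follows from \eqref{eqtype1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmQ}]
By Proposition \ref{propss} with $r=2$, we have $[\bQ^{ss}_{n+2e}]=\LL^{4e}[\bQ^{ss}_n]$ for $n\gg0$. So $(1-\LL^{4e}t^{2e})\sum_n[\bQ^{ss}_n]t^n$ is a polynomial.

For the unstable locus, define $w_n\in\KV$ by the product of Laurent series
$$
\sum_nw_nx^n:=\Bigl(\sum_d[\bP^1_d]\,x^d\Bigr)\Bigl(\sum_{i>-\delta/2}[\bJ_i]\,x^i\Bigr).
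$$
By Proposition \ref{propss} with $r=1$, the first factor becomes a Laurent polynomial after multiplication by $1-\LL^{2e}x^{2e}$. By Lemma \ref{lemjac}(3), so does the second after multiplication by $1-x^e$. Hence
$$
w_n-w_{n-e}-\LL^{2e}w_{n-2e}+\LL^{2e}w_{n-3e}=0\qquad(n\gg0).
$$
We multiply by $\LL^{n-\kappa}$ and apply Proposition \ref{propus} to get
$$
[\bQ^{us}_n]-\LL^e[\bQ^{us}_{n-e}]-\LL^{4e}[\bQ^{us}_{n-2e}]+\LL^{5e}[\bQ^{us}_{n-3e}]=0\qquad(n\gg0).
$$
Thus $(1-\LL^et^e)(1-\LL^{4e}t^{2e})\sum_n[\bQ^{us}_n]t^n$ is a polynomial as well.
\end{proof}

\section{Comparison with Symmetric Powers}
We keep the notation of \S3. The goal of this section is the following formula.

\begin{theo}\label{thmcomp}
In $\KV[[t]]$, we have
$$
Z_C(t)\,Q(\LL t^2)=Q(t)\,Z_U(\LL t^2)\,Z_U(\LL^2t^2).
$$
In particular, $Z_C(t)$ is rational.
\end{theo}

Both $Z_C(t)$ and $Q(t)$ are Euler products over $U$, and we first compute their local factors. Let $c\in K^+(U)$ be the class of $C$. We continue to write $\LL$ for the class of $U\times\Aff^1$. Define
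\begin{gather*}
z(t):=\frac{1+ct+\LL t^2}{(1-t^2)(1-\LL^2t^2)},\qquad
q(t):=\frac{1}{1-t^2}\Bigl(1+\frac{ct}{1-\LL t}\Bigr),\\
p(t):=\frac{1}{(1-t)(1-\LL t)}.
\end{gather*}
Here each denominator stands for a geometric series. So no subtraction occurs, and all three series have coefficients in $K^+(U)$.

The first lemma is a relative form of the computation for a conic over a field (cf.\ \cite{Litt}).

\begin{lemm}\label{lemz}
We have $\sum_i[\Sym^i(C/U)]\,t^i=z(t)$. Hence $Z_C(t)=E_U(z)$.
\end{lemm}
\begin{proof}
Let $\pi:C\to U$ be the projection and $\omega$ its relative canonical bundle. The variety $\Sym^{2j}(C/U)$ is the projective bundle of $\pi_*\omega^{-j}$. So its class is $1+\LL+\cdots+\LL^{2j}$, which is the coefficient of $t^{2j}$ in $z(t)$.

For the odd powers, we stratify $U$ so that $\omega^{-1}$ has two sections $f_0,f_1$ without common zeros. Locally on $U$ in the \'etale topology, choose a line bundle $H$ of degree one on the fibers, and put $W=\pi_*H$. The map
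$$
W^{\oplus(j+1)}\longrightarrow\pi_*(H\otimes\omega^{-j}),\qquad (w_0,\dots,w_j)\longmapsto\sum_lf_0^lf_1^{j-l}w_l
$$
is an isomorphism. Indeed, a polynomial ring in two variables is free over the subring generated by two coprime quadrics, with a basis in degrees $0,1,1,2$. So $\Sym^{2j+1}(C/U)$ is locally the bundle of lines in $W^{\oplus(j+1)}$.

Consider the stratum on which $w_l$ is the first nonzero coordinate. The zero of $w_l$ defines a map from this stratum to $C$, which is a vector bundle of rank $2(j-l)$. The stratum and its vector bundle structure are unchanged when $H$ is twisted by a line bundle from the base, so they descend. Hence
$$
[\Sym^{2j+1}(C/U)]=c\,(1+\LL^2+\cdots+\LL^{2j}),
$$
which is the coefficient of $t^{2j+1}$ in $z(t)$. The last assertion is Lemma \ref{lemeuler}(3).
\end{proof}

\begin{lemm}\label{lemq}
We have $Q(t)=E_U(q)$.
\end{lemm}
\begin{proof}
For $i\geq1$, let $A_i\subset U\times\bQ_i$ be the closed subvariety of those $(x,F)$ for which $F/\cA$ is supported at $x$. A module $F\supset\cA$ is determined by its stalks at the finitely many points where it differs from $\cA$, and these stalks can be prescribed independently. So $Q(t)$ is the Euler product of $1+\sum_i[A_i]t^i$.

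Near $x$, write $\cA=V\otimes V^\vee$ and $C=\PP(V)$. By Morita equivalence, the points of $A_i$ over $x$ are the modules $V\otimes\Lambda^\vee$, where $\Lambda\subset V$ is a subsheaf whose quotient has length $i$ and is supported at $x$. We can write uniquely $\Lambda=\Lambda'(-jx)$ with $V/\Lambda'$ cyclic, of length $l=i-2j$.

If $l=0$, then $\Lambda'=V$. If $l\geq1$, then $\Lambda'$ is the inverse image of a free direct summand of rank one of $V|_{lx}$. Such a summand is a section of $C$ over the subscheme $lx\subset U$. This description does not depend on the choice of $V$. So the corresponding stratum of $A_i$ is in constructible bijection with the space of $(l-1)$-jets of sections of $C\to U$. Since $C\to U$ is smooth, that space is a tower of $l-1$ affine bundles of rank one over $C$. Its class is $c\,\LL^{l-1}$. Summing over $j$ and $l$, we get
$$
1+\sum_{i\geq1}[A_i]t^i=\sum_{j\geq0}t^{2j}\Bigl(1+\sum_{l\geq1}c\,\LL^{l-1}t^l\Bigr)=q(t).
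$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcomp}]
We claim that
\begin{equation}\label{eqlocal}
z(t)\,q(\LL t^2)=q(t)\,p(\LL t^2)\qquad\text{in }K^+(U)[[t]].
\end{equation}
The family $C\times_UC\to C$ has a section, so it is the projective bundle of a vector bundle of rank two. Hence $c^2=(1+\LL)c$ in $K^+(U)$. It is therefore enough to prove \eqref{eqlocal} over the abstract semiring $\NN[\LL]\oplus\NN[\LL]\,c$ with this multiplication rule. That semiring embeds in $\ZZ[\LL]\times\ZZ[\LL]$ by the two substitutions $c=1+\LL$ and $c=0$.

For $c=1+\LL$, we have $z=q=p$, and \eqref{eqlocal} is clear. For $c=0$, we have $q(t)=1/(1-t^2)$, and
\begin{align*}
z(t)\,q(\LL t^2)&=\frac{1+\LL t^2}{(1-t^2)(1-\LL^2t^2)(1-\LL^2t^4)}\\
&=\frac{1}{(1-t^2)(1-\LL t^2)(1-\LL^2t^2)}=q(t)\,p(\LL t^2).
\end{align*}
This proves the claim.

By Lemma \ref{lemeuler}, we have $E_U(p)=Z_U(t)Z_U(\LL t)$. We apply $E_U$ to \eqref{eqlocal} and use Lemmas \ref{lemeuler}, \ref{lemz} and \ref{lemq}. This gives the formula. The series $Q(t)$ and $Z_U(t)$ have constant term $1$, and they are rational by Theorem \ref{thmQ} and Lemma \ref{lemjac}(3). So $Z_C(t)$ is rational.
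\end{proof}

\begin{rema}
The formulas can be checked on a constant family. Let $C_0$ be the conic of a quaternion algebra $A$ over $k$. Take $U=\Aff^1$, $\cA=A\otimes\cO_{\PP^1}$ and $D=\infty$, so that $\gamma=\delta=\kappa=0$. Then $\bJ_i$ and $\bM^2_{4j}$ are points, $\bM^1_{2j}\simeq C_0$, and the other spaces $\bM^r_d$ are empty. The proofs of \eqref{eqss} and Proposition \ref{propus} apply in all nonnegative degrees, and they give
$$
Q(t)=\frac{1}{1-\LL^4t^2}\Bigl(1+\frac{[C_0]\,\LL t}{1-\LL t}\Bigr).
$$
Theorem \ref{thmcomp} now yields
$$
Z_{C_0\times\Aff^1}(t)=\frac{1+[C_0]\LL t+\LL^3t^2}{(1-\LL^2t^2)(1-\LL^4t^2)}.
$$
This is $Z_{C_0}(\LL t)$, as required by Lemma \ref{lembir}(1).
\end{rema}

\section{Surfaces of Negative Kodaira Dimension}
In this section, we pass from the open surface $C$ to projective surfaces. We say that a surface $S$ is \emph{birational to a conic bundle} if $k(S)$ is the function field of a smooth conic over $k(B)$ for some smooth projective curve $B$. Such a curve is geometrically connected, because $S$ is.

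\begin{theo}\label{thmsurf}
If a surface $S$ is birational to a conic bundle, then $Z_S(t)$ is rational.
\end{theo}
\begin{proof}
By Lemma \ref{lembir}(3), we may replace $S$ by a relatively minimal model $\pi:S\to B$. Then every fiber is a reduced plane conic over the residue field of its base point.

We first find a smooth fiber which has a rational point over that field. Choose an irreducible curve $\Gamma\subset S$ which dominates $B$. Choose a generator $\varphi$ of $k(\Gamma)$ over $k(B)$ which is transcendental over $k$. Then $(\pi,\varphi)$ maps $\Gamma$ birationally onto a curve in $B\times\Aff^1$. For general $\lambda\in k$, a closed point $y\in\Gamma$ with $\varphi(y)=\lambda$ lies in a smooth fiber of $\pi$, and this birational map is an isomorphism at $y$. So $y$ has the same residue field as $x_0:=\pi(y)$. The fiber over $x_0$ is therefore a projective line over $k(x_0)$.

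Let $U\subset B$ be the complement of $x_0$ and of the points with singular fiber, and let $C:=\pi^{-1}(U)$. A singular fiber over $x$ is the union of its singular point and an affine line over an \'etale $k(x)$-algebra of degree two. Hence
$$
S\setminus C\approx T_0\sqcup(T_1\times\Aff^1)
$$
for finite varieties $T_0$ and $T_1$. So $Z_{S\setminus C}(t)$ is rational by Lemma \ref{lembir}(2). Since $Z_C(t)$ is rational by Theorem \ref{thmcomp}, so is $Z_S=Z_C\cdot Z_{S\setminus C}$.
\end{proof}

\begin{coro}\label{corLL}
Let $S$ be a surface which is not geometrically rational. Then $Z_S(t)$ is rational if and only if $S$ has Kodaira dimension $-\infty$.
\end{coro}
\begin{proof}
Suppose that the Kodaira dimension is $-\infty$. Then $S_{\bar k}$ is birationally ruled over a curve of positive genus, and the ruling is given by the Albanese map. The map from $S$ to its Albanese torsor is defined over $k$. So $S$ is fibered over a curve, with generic fiber a smooth conic, and Theorem \ref{thmsurf} applies.

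Conversely, suppose that $Z_S(t)$ is rational. This is expressed by countably many identities in $\KV$, each of which involves finitely many varieties and morphisms. So $S$ has a model with rational zeta function over a countable subfield of $k$. We embed this subfield in $\CC$ and apply Proposition \ref{propLL}.
\end{proof}

The second half of this proof applies to every surface. For geometrically rational surfaces, we obtain the following.

\begin{coro}\label{corpoint}
The series $Z_S(t)$ is rational in each of the following cases.
\begin{enumerate}
\item $S$ is a quadric in $\PP^3$, a Ch\^atelet surface, or a cubic surface containing a line defined over $k$.
\item $S$ is geometrically rational, has a rational point, and is not birational to a del Pezzo surface of Picard number one and degree at most three.
\end{enumerate}
\end{coro}
\begin{proof}
A Ch\^atelet surface is a conic bundle by definition. A quadric is fibered in conics by a general pencil of planes, and a cubic surface by the planes through a line on it. This proves (1).

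For (2), the surface is birational to a conic bundle or to a del Pezzo surface $S'$ of Picard number one \cite{Isk}. In the second case, $S'$ has degree at least four by assumption, and it has a rational point by the Lang--Nishimura lemma. If the degree is at least five, then $S'$ is rational over $k$. If the degree is four, then $S'$ is unirational over $k$ (see \cite[\S\S29--30]{Manin} and \cite{VA} for these two facts). It then has a rational point outside its lines, and the blow-up of this point is a cubic surface containing a line. In every case, Theorem \ref{thmsurf} applies.
\end{proof}

\end{document}
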